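# Non-convex level sets for ground states of stable processes in convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the isotropic $\alpha$-stable process in $\mathbb R^d$, killed when it leaves a bounded convex domain, and its ground state $\varphi$, which is the first Dirichlet eigenfunction of the fractional Laplacian. Bañuelos, Kulczycki and Méndez-Hernández asked whether $\varphi$ is log-concave, as it is for Brownian motion. We show that the answer is negative for every $d\ge2$ and every $\alpha\in(0,2)$, already in long ellipsoids. When $d+\alpha\ge3$, which covers the planar Cauchy process and all $d\ge3$, we prove that $\varphi$ even has non-convex superlevel sets. The proof combines the separation of small and large jumps used in small-time expansions for jump-diffusions with a dual Dynkin formula along the axis of the domain. As an application, the same failures are obtained for survival probabilities, for fractional Lane–Emden problems and for relativistic stable processes.

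**Keywords:** convex domains; fractional Laplacian; ground state; log-concavity; quasi-concavity; stable processes

## 1. Introduction

The shape of the first Dirichlet eigenfunction of a convex domain is a classical subject, and most of what is known about it concerns diffusions. Brascamp and Lieb [8] showed that the ground state of Brownian motion killed upon leaving a bounded convex domain $D\subset\mathbb R^d$ is log-concave. In particular it is quasi-concave, that is, its superlevel sets are convex. This fact is the starting point of the spectral gap estimates that culminated in Andrews and Clutterbuck [1]. For processes with jumps, the basic model is the isotropic $\alpha$-stable process, $0<\alpha<2$, whose ground state is the positive solution of
$$
(-\Delta)^{\alpha/2}\varphi=\lambda\varphi\quad\text{in }D,\qquad \varphi=0\quad\text{outside }D. \tag{1.1}
$$

Bañuelos, Kulczycki and Méndez-Hernández [5] asked whether $\varphi$ is log-concave whenever $D$ is convex. They proved that the ground state of an interval is concave on its middle half, with an analogous statement for rectangles. Concavity on the whole interval was obtained in Bañuelos and Kulczycki [4] for $\alpha=1$, and it follows from Bañuelos and DeBlassie [3] when $2/\alpha$ is an integer larger than $2$. In the plane, Kulczycki [18] proved that the mean exit time of the Cauchy process from a convex domain is concave. These results point to a positive answer. To our knowledge, the question has remained open for $d\ge2$, and so has the weaker question of quasi-concavity.

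Our approach comes from small-time asymptotics. Léandre [20] proved that, off the diagonal, the transition density of a jump process with smooth Lévy density $\nu$ satisfies
$$
p_t(z,z')\sim t\,\nu(z'-z)\qquad(t\to0). \tag{1.2}
$$
Figueroa-López, Luo and Ouyang [12], building on Figueroa-López and Houdré [11], carried this expansion to second order for jump-diffusions. We borrow three features of their argument. First, the jumps are split at a small fraction of the distance to be covered, so that the small jumps alone contribute $O(t^N)$ for any prescribed $N$. Second, the large jumps have a regular density, so that one of them erases the details of the position from which it is made. Third, Dynkin's formula and duality move the generator from the unknown density onto a smooth function.

There is no time parameter in (1.1), but a long domain supplies one. Consider the ellipsoid
$$
D_L:=\{(x,y)\in\mathbb R\times\mathbb R^{d-1}:\ x^2/L^2+|y|^2<1\}. \tag{1.3}
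$$
Away from the centre, the first eigenvalue of the cross-section at $x$ exceeds $\lambda$ by about $x^2/L^2$. Thus, once the common factor $e^{-\lambda t}$ is removed, a path near $x$ survives for a time of order $t=L^2/x^2$. For large $x$ this is too short for the small jumps to cover the distance to the centre, and (1.2) suggests that $\varphi(x,0)$ is of order $t\,\nu(x,0)\int\varphi$. We prove that this is so: if $\int\varphi=1$ and $L$ is large, then
$$
c\,L^2|x|^{-d-\alpha-2}\le\varphi(x,0)\le C\,L^2|x|^{-d-\alpha-2}\qquad\text{for }L^{3/4}\le|x|\le L/8, \tag{1.4}
$$
with constants independent of $L$. A negative power is strictly log-convex, and the range in (1.4) is long enough to overcome the constants. This answers the question of [5] in the negative for all $d\ge2$ and all $\alpha$.

The level sets are a more delicate matter, because (1.4) is compatible with quasi-concavity. What breaks it is the passage from the central region to the tail. When $d+\alpha\ge3$, the small jumps dominate the one-jump term near the centre by a factor that tends to infinity with $L$. We show that this factor disappears over an interval that is short compared with its distance from the centre. A suitable superlevel set therefore has a blunt body, which almost fills the cross-sections, followed by a long nose that stays away from the boundary. More precisely, for every $M>1$ and all large $L$ we find $z_1,z_2,z_3\in D_L$, with $z_2$ on the segment $[z_1,z_3]$, such that
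$$
\varphi(z_2)\le M^{-1}\min\{\varphi(z_1),\varphi(z_3)\}. \tag{1.5}
$$

That a single jump produces power decay of eigenfunctions is known on unbounded state spaces. See Carmona, Masters and Simon [9] and Kaleta and Kulczycki [16] for Schrödinger operators, and Kwaśnicki [19] for unbounded open sets. These are the results closest to (1.4). They describe one fixed operator at infinity, whereas we need uniformity in $L$ and control of the transition region. The reduction of a long convex domain to a one-dimensional problem, with the cross-sectional eigenvalue as potential, is taken from the work of Grieser and Jerison [13] on the Laplacian. For local equations, non-convex level sets were found by Ishige and Salani [15] for the heat flow, by Hamel, Nadirashvili and Sire [14] for semilinear problems, and by Andrews, Clutterbuck and Hauer [2] for the Robin ground state.

Both failures are stable under perturbation. As an application, we show that they pass to the survival probability at large times and to some related problems. One case is left open. In the plane we obtain non-convex level sets for $\alpha>\alpha_0$, with a non-explicit $\alpha_0<1$, while for smaller $\alpha$ we only disprove log-concavity. Our results say nothing about $d=1$.

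Section 2 fixes the notation and the facts that we quote. Section 3 contains the dual Dynkin formula and its first consequences. The tail estimate and the result on level sets are stated in Sections 4 and 5, and the applications are given in Section 6. The longer proofs are collected in three appendices.

## 2. Setup, assumptions and notation

Throughout, $d\ge2$ and $\alpha\in(0,2)$ are fixed, and $\beta:=d+\alpha>2$. The letters $c,C$ denote positive constants that depend only on $d$ and $\alpha$, and any further dependence is shown explicitly. We write $f\asymp h$ if $ch\le f\le Ch$. The length $L$ is always taken large in terms of $d$, $\alpha$ and any parameter fixed before it.

A function $f\ge0$ on a convex set is *log-concave* if $f((1-t)z+tz')\ge f(z)^{1-t}f(z')^t$ for all $z,z'$ and $t\in(0,1)$. It is *quasi-concave* if the same holds with $\min\{f(z),f(z')\}$ on the right.

Let $X$ be the Lévy process with exponent $|\xi|^\alpha$ and semigroup $P_t$. Its Lévy density $\nu(w)=C|w|^{-\beta}$ satisfies
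$$
|\xi|^\alpha=\int(1-\cos\xi\cdot w)\,\nu(w)\,dw, \tag{2.1}
$$
and its Dirichlet form is $\mathcal E(f,h)=\langle(-\Delta)^{\alpha/4}f,(-\Delta)^{\alpha/4}h\rangle$ on $H^{\alpha/2}(\mathbb R^d)$. For an open set $U$, we denote by $\tau_U$, $P^U_t$, $p_U$ and $G_U$ the exit time, the killed semigroup, its kernel and the Green operator.

If $U$ is bounded and convex, the form domain of $P^U_t$ is
$$
\mathcal F_U:=\{f\in H^{\alpha/2}(\mathbb R^d):\ f=0\text{ a.e. outside }U\},
$$
and $C_c^\infty(U)$ is dense in it. The spectrum is discrete and its lowest eigenvalue is simple. The corresponding eigenfunction is bounded, and it is continuous and positive in $U$ (see Bogdan et al. [7]). We extend it by zero.

We use two further known facts.

**(K1)** (Chen, Kim and Song [10], Theorem 1.1.) If $H$ is a half-space, then
$$
p_H(1,z,z')\le C\operatorname{dist}(z,H^c)^{\alpha/2}\,(1+|z-z'|)^{-\beta}.
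$$

**(K2)** (Blumenthal, Getoor and Ray [6].) Let $U$ be the ball of radius $s$ centred at $z$. Starting from $z$, the variable $X_{\tau_U}-z$ has density $Cs^\alpha(|w|^2-s^2)^{-\alpha/2}|w|^{-d}$ on $\{|w|>s\}$. The Green function $G_U(z,\cdot)$ is bounded below by a positive constant on the concentric ball of radius $s/2$.

From now on $D:=D_L$ is the ellipsoid (1.3), $\lambda$ is its first eigenvalue, and $\varphi$ is its ground state, normalized by $\int\varphi=1$. Points are written $z=(x,y)$, jumps $w=(u,v)$ and frequencies $\xi=(\xi_1,\xi')$. Since $P_t\varphi\ge P_t^D\varphi=e^{-\lambda t}\varphi$, differentiation at $t=0$ gives
$$
\mathcal E(\varphi,\Psi)\le\lambda\langle\varphi,\Psi\rangle\quad\text{for }0\le\Psi\in H^{\alpha/2}(\mathbb R^d),\qquad\text{with equality if }\Psi\in\mathcal F_D. \tag{2.2}
$$

The cross-section of $D$ at $x$ is the ball of radius $\rho(x):=(1-x^2/L^2)^{1/2}$. Let $\mathcal E'$ be the form of the $\alpha$-stable process in $\mathbb R^{d-1}$, and let $g$ and $\mu$ be a ground state and the first eigenvalue of the unit ball there. For the ball of radius $r$, they become
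$$
g_r(y):=g(y/r),\qquad \mu_r:=\mu r^{-\alpha},
$$
and the analogue of (2.2) holds for $g_r$. Since $|\xi|^\alpha\ge|\xi'|^\alpha$ and $D$ contains the unit ball of $\mathbb R^d$,
$$
\mu\le\lambda\le C. \tag{2.3}
$$

Our main object is the mass of a cross-section,
$$
a(x):=\int_{\mathbb R^{d-1}}\varphi(x,y)\,dy .
$$
The next lemma, proved in Appendix C, shows that $a$ controls $\varphi$.

**Lemma 2.1.** *The following statements hold.*

1. *The function $a$ is even and non-increasing on $[0,\infty)$.*
2. *If $(x,y)\in D$ and $|x|\le L/2$, then $\varphi(x,y)\le C_1(1-|y|)^{\alpha/2}a(x)$, where $C_1=C_1(d,\alpha)$.*
3. *For each $\eta\in(0,1/2]$ there is $c(\eta)>0$, independent of $L$, such that $\varphi(x,y)\ge c(\eta)a(x)$ whenever $|x|\le L/2$ and $|y|\le\rho(x)-\eta$.*

We close this section with the relevant scales. Set
$$
k(u):=|u|^{-1-\alpha}(1+|u|)^{1-d},\qquad \sigma(h):=\int_{\mathbb R}\Big(1\wedge\frac{u^2}{h^2}\Big)k(u)\,du,\qquad \gamma(x):=\frac{x^2}{L^2}.
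$$
Up to constants, $k$ is the rate of the axial jumps that stay in the domain, and $\sigma(h)$ is the rate at which they cover a distance $h$. We have $k(u)\le|u|^{-\beta}$, and $k(u)\asymp|u|^{-\beta}$ for $|u|\ge1/4$. The function $\sigma(h)$ is non-increasing and $h^2\sigma(h)$ is non-decreasing. For $h\ge2$, direct integration gives
$$
\sigma(h)\asymp h^{-2}\int_{|u|\le h}u^2k(u)\,du\asymp
\begin{cases}h^{-2},&\beta>3,\\ h^{-2}\log h,&\beta=3,\\ h^{1-\beta},&\beta<3.\end{cases} \tag{2.4}
$$
Let $\ell=\ell(L)$ be the unique positive solution of
$$
\sigma(\ell)=\gamma(\ell). \tag{2.5}
$$
Then $\ell\to\infty$ as $L\to\infty$. Since (2.4) implies $\sigma(h)\le C/h$, we also have $\ell\le CL^{2/3}$. By monotonicity,
$$
\sigma(x)\le\sigma(\ell)=(\ell/x)^2\,\gamma(x)\qquad\text{for }x\ge\ell. \tag{2.6}
$$

## 3. Probabilistic tools

In this section $r\in[\sqrt3/2,1]$ and $F\in C_c^2(\mathbb R)$. We write $\Delta_uF(x):=F(x+u)+F(x-u)-2F(x)$.

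### 3.1. A dual Dynkin formula

We shall apply the generator to the product $F\otimes g_r$. Define
$$
\Gamma_r(y,u):=\int g_r(y+v)\,\nu(u,v)\,dv,\qquad N_rF(x,y):=\frac12\int\Delta_uF(x)\,\Gamma_r(y,u)\,du .
$$
The following lemma is proved in Appendix C.

**Lemma 3.1.** *We have $\Gamma_r(y,u)\le Ck(u)$ for all $y$, and $\Gamma_r(y,u)\ge ck(u)$ for $|y|\le1/4$. Moreover, $F\otimes g_r\in H^{\alpha/2}(\mathbb R^d)$, and for every $f\in H^{\alpha/2}(\mathbb R^d)$,*
$$
\mathcal E(f,F\otimes g_r)=\int F(x)\,\mathcal E'(f(x,\cdot),g_r)\,dx-\langle f,N_rF\rangle. \tag{3.1}
$$

Integrating against $\varphi$ over a cross-section, we obtain the one-dimensional quantities
$$
a_r(x):=\int\varphi(x,y)g_r(y)\,dy,\qquad \kappa_r(x,u):=\int\varphi(x,y)\Gamma_r(y,u)\,dy,
$$
$$
Q_rF(x):=\frac12\int\Delta_uF(x)\,\kappa_r(x,u)\,du .
$$
The kernel $\kappa_r$ is even in $u$. Lemmas 2.1(3) and 3.1 give
$$
a_r(x)\le Ca(x),\qquad\kappa_r(x,u)\le Ca(x)k(u)\qquad\text{for all }x, \tag{3.2}
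$$
$$
a_r(x)\ge ca(x),\qquad\kappa_r(x,u)\ge ca(x)k(u)\qquad\text{for }|x|\le L/2. \tag{3.3}
$$

We estimate $Q_rF$ in two ways. Near the support of $F$ we use Taylor's formula, which is the right bound for the small jumps: for every $h>0$,
$$
|Q_rF(x)|\le C\big(\|F\|_\infty+h^2\|F''\|_\infty\big)\,\sigma(h)\,a(x). \tag{3.4}
$$
Away from the support, only a jump onto it contributes: if $F\ge0$ and $F(x)=0$, then
$$
Q_rF(x)=\int F(x+u)\,\kappa_r(x,u)\,du\ge0. \tag{3.5}
$$

**Proposition 3.1.** *Let $F\ge0$, $0<b\le L/2$ and $r=\rho(b)$.*

1. *If $F$ is supported in $[-b,b]$, then $\int Q_rF\le(\mu_r-\lambda)\int Fa_r$.*
2. *If $F$ vanishes on $(-b,b)$, then $\int Q_rF\ge(\mu_r-\lambda)\int Fa_r$.*

**Proof.** Take $f=\varphi$ in (3.1). For almost every $x$, the function $\varphi(x,\cdot)$ is non-negative and belongs to $H^{\alpha/2}(\mathbb R^{d-1})$.

In the first case $F\otimes g_r\in\mathcal F_D$, so the left side of (3.1) equals $\lambda\int Fa_r$. By (2.2) for $g_r$, we have $\mathcal E'(\varphi(x,\cdot),g_r)\le\mu_ra_r(x)$, and the claim follows.

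In the second case, the left side of (3.1) is at most $\lambda\int Fa_r$ by (2.2). Where $F(x)\neq0$, the function $\varphi(x,\cdot)$ vanishes outside the ball of radius $r$, so $\mathcal E'(\varphi(x,\cdot),g_r)=\mu_ra_r(x)$. $\square$

### 3.2. Eigenvalue and localization estimates

**Lemma 3.2.** *There is $K_0=K_0(d,\alpha)\ge1$ such that*
$$
\mu_{\rho(b)}-\lambda\le C\gamma(b)\quad\text{for }0<b\le L/2,\qquad \mu_{\rho(b)}-\lambda\ge c\gamma(b)\quad\text{for }K_0\ell\le b\le L/2 .
$$

**Proof.** For $b\le L/2$,
$$
\mu_{\rho(b)}-\mu=\mu\big((1-\gamma(b))^{-\alpha/2}-1\big)\asymp\gamma(b).
$$
The first bound now follows from (2.3). For the second, it suffices to prove $\lambda\le\mu+C\gamma(\ell)$.

Fix a non-zero $f_0\ge0$ in $C_c^2((-1,1))$. Put $F(x)=f_0(x/\ell)$, $r=\rho(\ell)$ and $\Psi=F\otimes g_r\in\mathcal F_D$. Lemma 3.1 gives $|N_rF|\le C\sigma(\ell)$, and $\|\Psi\|_1\asymp\ell\asymp\|\Psi\|_2^2$. Hence (3.1) with $f=\Psi$ yields
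$$
\lambda\le\frac{\mathcal E(\Psi,\Psi)}{\|\Psi\|_2^2}\le\mu_r+C\sigma(\ell)\le\mu+C\gamma(\ell),
$$
where we used (2.5). $\square$

**Lemma 3.3.** *For $0<b\le L/2$,*
$$
\int_{|x|\ge b}a(x)\,dx\le C(\ell/b)^2 .
$$

**Proof.** Since $\int a=1$, it is enough to bound the mass of $\{|x|\ge2b\}$ when $K_0\ell\le b\le L/4$. Let $r=\rho(b)\ge\sqrt{15}/4$. The cross-sections with $|x|>L/2$ have radius at most $\sqrt3/2\le(2/\sqrt5)r$, so $g_r\ge c$ on them. Together with (3.3), this gives $a_r\ge ca$ on all of $\mathbb R$.

Choose $0\le F\le1$ in $C_c^2(\mathbb R)$ with $F=0$ on $[-b,b]$, $F=1$ on $\{2b\le|x|\le L\}$ and $\|F''\|_\infty\le Cb^{-2}$. Proposition 3.1(2), Lemma 3.2 and (3.4) give
$$
c\gamma(b)\int_{|x|\ge2b}a\le C\sigma(b).
$$
We conclude by (2.6). $\square$

In view of this lemma, we fix $K_1=K_1(d,\alpha)\ge2K_0$ such that
$$
\int_{|x|\le K_1\ell/2}a(x)\,dx\ge\frac12 . \tag{3.6}
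$$

## 4. First-order estimate for the tail of the ground state

The candidate for the leading term is the survival time $1/\gamma(x)$ multiplied by the Lévy density of one jump from the centre. We denote it by $T$, and we denote by $R$ the ratio of the true mass to it:
$$
T(x):=\frac{|x|^{-\beta}}{\gamma(x)}=L^2|x|^{-\beta-2},\qquad R(x):=\frac{a(x)}{T(x)}. \tag{4.1}
$$
Our first main result is proved in Appendix A.

**Theorem 4.1.** *Let $d\ge2$ and $\alpha\in(0,2)$. For all sufficiently large $L$,*
$$
\varphi(x,y)\asymp a(x)\asymp L^2|x|^{-d-\alpha-2}\qquad\text{for }L^{3/4}\le|x|\le L/8,\quad|y|\le1/2,
$$
*with constants depending only on $d$ and $\alpha$.*

**Corollary 4.1.** *Let $d\ge2$ and $\alpha\in(0,2)$. For all sufficiently large $L$, the ground state of $D_L$ is not log-concave.*

**Proof.** Take $x_1=L^{3/4}$, $x_3=L/8$ and $x_2=(x_1+x_3)/2\ge x_3/2$. By Theorem 4.1,
$$
\frac{\varphi(x_2,0)^2}{\varphi(x_1,0)\,\varphi(x_3,0)}\le C\Big(\frac{x_1x_3}{x_2^2}\Big)^{\beta+2}\le CL^{-(\beta+2)/4}.
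$$
For a log-concave function the left side is at least $1$. $\square$

**Remark 4.1.** The bound in Theorem 4.1 has two factors. The factor $|x|^{-d-\alpha}$ is the Lévy density, as in (1.2). The factor $L^2/x^2$ is large when $|x|\ll L$, because $\lambda$ is then almost an eigenvalue of the cross-section. The argument of the next section needs the exact order of both.

## 5. Level sets of the ground state

We now compare the one-jump term $T$ with the true size of $a$ near the centre.

### 5.1. A lower bound in the central region

The following estimate is proved in Appendix C with a barrier of Hopf type.

**Lemma 5.1.** *For every $K\ge K_1$ there is $c_K>0$, independent of $L$, such that $a(K\ell)\ge c_K/\ell$ for all large $L$.*

Since $\gamma(K\ell)=K^2\sigma(\ell)$, the lemma gives $R(K\ell)\ge c_K\,\ell^{\beta-1}\sigma(\ell)$. By (2.4), for every fixed $K\ge K_1$,
$$
R(K\ell)\to\infty\quad\text{as }L\to\infty,\qquad\text{provided that }\beta\ge3. \tag{5.1}
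$$
This is the only place where the condition $d+\alpha\ge3$ enters.

### 5.2. Failure of quasi-concavity

Our second main result is proved in Appendix B.

**Theorem 5.1.** *Let $d\ge2$ and $\alpha\in(0,2)$ satisfy $d+\alpha\ge3$, and let $M>1$. For all sufficiently large $L$ there are $z_1,z_2,z_3\in D_L$, with $z_2$ on the segment $[z_1,z_3]$, such that*
$$
\varphi(z_2)\le M^{-1}\min\{\varphi(z_1),\varphi(z_3)\}.
$$
*In particular, the ground state of $D_L$ has a non-convex superlevel set.*

**Remark 5.1.** The theorem rules out the concavity of $\Phi(\varphi)$ for every strictly increasing $\Phi$. Since $M$ is arbitrary, it also shows that ground states of convex domains are not comparable to quasi-concave functions with constants depending only on $d$ and $\alpha$.

**Remark 5.2.** The mechanism behind Theorem 5.1 is absent when $\beta<3$, that is, when $d=2$ and $\alpha<1$. In that case $\ell^{\beta-1}\sigma(\ell)$ is bounded. As $a(x)\le1/(2x)$, the ratio $R$ is bounded on $[\ell,K\ell]$ for each fixed $K$. Lemma A.2 below, with $\varepsilon=1/2$, then bounds it on all of $[\ell,L/8]$. So (5.1) fails in this range.

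## 6. Survival probabilities and related problems

For Brownian motion, the survival probability $\mathbb P_z(\tau_D>t)$ in a convex domain is log-concave in $z$ for every $t$ (Brascamp and Lieb [8]). Similarly, if $u$ is the positive Dirichlet solution of $-\Delta u=u^q$ with $0<q<1$, then $u^{(1-q)/2}$ is concave (Kennington [17]). In this section we show that neither statement extends to stable processes.

**Lemma 6.1.** *Suppose that $\varphi$ is not log-concave (resp., not quasi-concave), and that the functions $f_j\ge0$ converge in $L^2(D)$ to a positive multiple of $\varphi$. Then $f_j$ is not log-concave (resp., not quasi-concave) for all large $j$.*

**Proof.** Otherwise, a subsequence of functions having the property converges on a set $E$ of full measure in $D$. Fix $t\in(0,1)$. For almost every pair $(z,z')$, the points $z$, $z'$ and $(1-t)z+tz'$ all lie in $E$, and the defining inequality passes to the limit. By continuity, $\varphi$ satisfies it for all pairs, which is a contradiction. $\square$

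**Theorem 6.1.** *Let $D$ be an ellipsoid as in Corollary 4.1 (resp., Theorem 5.1). Then none of the following functions is log-concave (resp., quasi-concave) in $D$:*

1. *$P_t^Du_0$, for any non-zero $u_0\ge0$ in $L^2(D)$ and all sufficiently large $t$; in particular, the survival probability $z\mapsto\mathbb P_z(\tau_D>t)$;*
2. *any non-negative minimizer of $\mathcal E(u,u)/\|u\|_{q+1}^2$ over $\mathcal F_D\setminus\{0\}$, for $q<1$ close enough to $1$ (a multiple of it solves $(-\Delta)^{\alpha/2}u=u^q$ in $D$);*
3. *the ground state in $D$ of the relativistic operator $(m^2-\Delta)^{\alpha/2}-m^\alpha$, for $m>0$ small enough;*
4. *the ground state in $D$ of $(-\Delta)^{\alpha'/2}$, for $\alpha'$ close enough to $\alpha$.*

**Proof.** Write $\hat\varphi=\varphi/\|\varphi\|_2$. By Lemma 6.1, it suffices to prove convergence to a positive multiple of $\hat\varphi$ in each case.

For (1), the spectral theorem gives $e^{\lambda t}P^D_tu_0\to\langle u_0,\hat\varphi\rangle\hat\varphi$ in $L^2(D)$.

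For (2) and (3), normalize the function $u$ in question by $\|u\|_2=1$. Since $\lambda$ is simple and isolated and $u\ge0$, it is enough to show that $\limsup\mathcal E(u,u)\le\lambda$. In case (2), minimality and Hölder's inequality give
$$
\mathcal E(u,u)\le\lambda\,\frac{\|u\|_{q+1}^2}{\|\hat\varphi\|_{q+1}^2}\le\lambda\,\frac{|D|^{(1-q)/(1+q)}}{\|\hat\varphi\|_{q+1}^2}\longrightarrow\lambda\qquad(q\to1).
$$
In case (3), the symbol lies between $|\xi|^\alpha-m^\alpha$ and $|\xi|^\alpha$, so $\mathcal E(u,u)\le\lambda+m^\alpha$.

For (4), let $\alpha_j\to\alpha$, and let $u_j$ be the $L^2$-normalized ground states, with eigenvalues $\lambda_j$. Testing with $C_c^\infty(D)$ gives $\limsup\lambda_j\le\lambda$. Hence, for large $j$, the $u_j$ are bounded in $H^{\alpha/4}(\mathbb R^d)$. They vanish outside $D$, so they are precompact in $L^2$. Any limit point $u$ is non-negative, has norm one and vanishes outside $D$. Fatou's lemma in the Fourier variable gives $\mathcal E(u,u)\le\lambda$, so $u=\hat\varphi$. $\square$

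**Remark 6.1.** Apply part (4) with $d=2$ and $\alpha=1$. Together with Theorem 5.1, it shows that there is $\alpha_0<1$ such that, for every $\alpha\in(\alpha_0,2)$, the ground state of some ellipse has a non-convex superlevel set. We do not know whether ground states of planar convex domains are quasi-concave for small $\alpha$.

## Appendix A: Proof of the tail estimate

We first bound $R$ from below by the contribution of one large jump. We then bound the contribution of the small jumps by a recursion, and finally iterate it.

### A.1. The term with one large jump

**Lemma A.1.** *There is $c_1=c_1(d,\alpha)>0$ such that $R(x)\ge c_1$ for $K_1\ell\le x\le L/8$.*

**Proof.** Choose $0\le F\le1$ in $C^2_c(\mathbb R)$, supported in $[x,4x]$, with $F=1$ on $[2x,3x]$ and $\|F''\|_\infty\le Cx^{-2}$. Apply Proposition 3.1(1) with $b=4x\le L/2$. By Lemma 3.2, (3.2) and the monotonicity of $a$,
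$$
\int Q_rF\le Cx\,\gamma(x)\,a(x).
$$

By (3.4) and (2.6), the integral of $Q_rF$ over $[x,4x]$ is at least $-Cx\gamma(x)a(x)$. Outside this interval, $Q_rF\ge0$ by (3.5). For $|x'|\le x/2$, (3.5) and (3.3) give
$$
Q_rF(x')\ge c\,a(x')\int_{2x-x'}^{3x-x'}k(u)\,du\ge c\,x^{1-\beta}a(x').
$$
By (3.6), the set $\{|x'|\le x/2\}$ carries at least half of the mass of $a$. Hence $x^{1-\beta}\le Cx\gamma(x)a(x)$, which is the claim. $\square$

### A.2. Key lemma to control the small jumps

It is essential for Theorem 5.1 that the first term on the right of (A.1) does not depend on $\varepsilon$.

**Lemma A.2.** *There is $C_0=C_0(d,\alpha)$ such that, for $0<\varepsilon\le1/2$ and $K_1\ell\le x\le L/8$,*
$$
R(x)\le C_0+C_0\,\varepsilon^{-\beta}(\ell/x)^2\,\big(1+R((1-\varepsilon)x)\big). \tag{A.1}
$$

**Proof.** Put $h=\varepsilon x/4$. Choose $0\le F\le1$ in $C_c^2(\mathbb R)$, supported in $[x-3h,x]$, with $F=1$ on $[x-2h,x-h]$ and $\|F''\|_\infty\le Ch^{-2}$. Since $x-3h\ge5x/8$, Proposition 3.1(2) applies with $b=x/2\ge K_0\ell$. By Lemma 3.2, (3.3) and the monotonicity of $a$,
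$$
c\,h\,\gamma(x)\,a(x)\le\int Q_rF(x')\,dx'. \tag{A.2}
$$
We split the integral into three parts. Let $I:=[x-4h,x+h]$, whose left endpoint is $(1-\varepsilon)x\ge x/2$.

*Small jumps.* On $I$ we use (3.4), the monotonicity of $a$, and the bound $\sigma(h)\le(x/h)^2\sigma(x)$. Together with (2.6), they give
$$
\int_IQ_rF\le Ch\,\sigma(h)\,a((1-\varepsilon)x)\le Ch\,\varepsilon^{-2}(\ell/x)^2\,\gamma(x)\,a((1-\varepsilon)x).
$$

*A large jump from the central part.* For $x'\notin I$, (3.5) and (3.2) give
$$
Q_rF(x')\le Ch\,a(x')\operatorname{dist}(x',\operatorname{supp}F)^{-\beta}.
$$
If $x'<x/2$, the distance is at least $x/8$. As $\int a=1$, these points contribute at most $Chx^{-\beta}$.

*A large jump from elsewhere.* The remaining points satisfy $x'\ge x/2$ and lie at distance at least $h$ from the support of $F$. By Lemma 3.3, they contribute at most
$$
Ch\cdot h^{-\beta}(\ell/x)^2\le Ch\,x^{-\beta}\varepsilon^{-\beta}(\ell/x)^2 .
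$$

Insert the three bounds in (A.2) and divide by $hx^{-\beta}$. Since $T((1-\varepsilon)x)\le2^{\beta+2}T(x)$ and $\varepsilon^{-2}\le\varepsilon^{-\beta}$, we obtain (A.1). $\square$

### A.3. Proof of Theorem 4.1

By Lemma 2.1, $\varphi(x,y)\asymp a(x)$ in the stated range, and we may assume $x>0$. Since $\ell\le CL^{2/3}$, the lower bound follows from Lemma A.1.

For the upper bound, note that $2xa(x)\le\int a=1$ by monotonicity. This gives the crude estimate $R(x)\le L^\beta$ for $0<x\le L$. Fix an integer $N>6\beta$ and take $\varepsilon=1/2$ in Lemma A.2. For large $L$ and $2^{-N}L^{3/4}\le x\le L/8$, we have $x\ge K_1\ell$ and
$$
R(x)\le C_0+\theta\big(1+R(x/2)\big),\qquad\text{where }\theta:=CL^{-1/6}\le\tfrac12 .
$$
Iterating $N$ times, we get
$$
R(x)\le2(C_0+1)+\theta^NL^\beta\qquad\text{for }L^{3/4}\le x\le L/8 .
$$
The last term tends to $0$ as $L\to\infty$. Hence there is $C_2=C_2(d,\alpha)$ such that, for large $L$,
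$$
R(x)\le C_2\qquad\text{for }L^{3/4}\le x\le L/8 . \tag{A.3}
$$
This completes the proof. $\square$

## Appendix B: Proof of the non-convexity of level sets

We prove Theorem 5.1. The constants $C_1$ and $c(\eta)$ are those of Lemma 2.1, and $c_1,C_0,C_2$ are those of Appendix A.

**Step 1: choice of the parameters.** Put $c_*:=2^{-\beta-2}c_1\,c(1/4)$. We choose, in this order, $\varepsilon\in(0,1/10]$, then $\Lambda>C_2$, and then $K\ge K_1$, so that
$$
C_1(4\varepsilon)^{\alpha/2}(C_0+1)\le c_*/M,\qquad c(\varepsilon/2)\,\Lambda\ge c_*,\qquad C_0\,\varepsilon^{-\beta}K^{-2}(1+\Lambda)\le1 . \tag{B.1}
$$
None of these depends on $L$. By (5.1), we may take $L$ so large that $R(K\ell)\ge\Lambda$. We may also assume that $K\ell<L^{3/4}$, that $2L^{3/4}\le L/8$, and that $\rho(L^{3/4})\ge1-\varepsilon/2$.

**Step 2: location of the transition.** Let $s_j:=K\ell(1-\varepsilon)^{-j}$ for $j\ge0$. The first $s_j$ that is at least $L^{3/4}$ lies in $[L^{3/4},2L^{3/4}]$. By (A.3), it satisfies $R(s_j)\le C_2<\Lambda$. Hence there is a smallest index $j$ with $R(s_j)<\Lambda$, and for this index $j\ge1$ and $s_{j-1}<L^{3/4}$. Put
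$$
x_1:=s_{j-1},\qquad x_2:=s_{j+1},\qquad x_3:=2x_1 .
$$
Then $K\ell\le x_1<x_2<x_3\le L/8$ and $(1-\varepsilon)x_2=s_j$. The choice of $j$, Lemma A.2 with the last inequality in (B.1), and Lemma A.1 give, respectively,
$$
R(x_1)\ge\Lambda,\qquad R(x_2)\le C_0+1,\qquad R(x_3)\ge c_1 . \tag{B.2}
$$

**Step 3: three collinear points.** Let $e$ be a unit vector in $\mathbb R^{d-1}$, and let $t:=(1-\varepsilon)^{-2}-1\in(0,3\varepsilon)$. Define
$$
z_1:=(x_1,(1-\varepsilon)e),\qquad z_3:=(x_3,0),\qquad z_2:=(1-t)z_1+tz_3=\big(x_2,(1-t)(1-\varepsilon)e\big).
$$
Since $1-\varepsilon\le\rho(x_1)-\varepsilon/2$, the point $z_1$ lies in $D$. So does $z_3$, and hence $z_2$.

Lemma 2.1(3), (B.2) and (B.1) give
$$
\varphi(z_1)\ge c(\varepsilon/2)\,\Lambda\,T(x_1)\ge c_*T(x_1),\qquad \varphi(z_3)\ge c(1/4)\,c_1\,T(2x_1)=c_*T(x_1).
$$
On the other hand, $1-(1-t)(1-\varepsilon)\le t+\varepsilon\le4\varepsilon$. Therefore Lemma 2.1(2), (B.2) and (B.1) give
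$$
\varphi(z_2)\le C_1(4\varepsilon)^{\alpha/2}(C_0+1)\,T(x_2)\le M^{-1}c_*T(x_1).
$$
This is the required inequality. Every superlevel set at a level strictly between $\varphi(z_2)$ and $c_*T(x_1)$ contains $z_1$ and $z_3$ but not $z_2$. $\square$

## Appendix C: Proofs of other lemmas

**Proof of Lemma 2.1.** (1) We have
$$
\mathcal E(f,f)=C\int_0^\infty\big(\|f\|_2^2-\langle e^{s\Delta}f,f\rangle\big)\,s^{-1-\alpha/2}\,ds .
$$
Let $\varphi^*$ be the symmetric decreasing rearrangement of $\varphi$ in the variable $x$, for each fixed $y$. The Gaussian kernel factorizes, so Riesz's rearrangement inequality in $x$ (Lieb and Loss [21], Chapter 3) gives $\langle e^{s\Delta}\varphi^*,\varphi^*\rangle\ge\langle e^{s\Delta}\varphi,\varphi\rangle$. Thus $\mathcal E(\varphi^*,\varphi^*)\le\mathcal E(\varphi,\varphi)$. The function $\varphi^*$ vanishes outside $D$ and has the same $L^2$ norm as $\varphi$. As $\lambda$ is simple, $\varphi^*=\varphi$, and (1) follows.

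(2) and (3). Put
$$
\tilde a(x):=\int(1+|x-x'|)^{-\beta}a(x')\,dx' .
$$
For $z=(x,y)\in D$, let $H\supset D$ be a supporting half-space at a boundary point nearest to $z$. Then $\operatorname{dist}(z,H^c)=\operatorname{dist}(z,D^c)\le1-|y|$. By (2.3) and (K1),
$$
\varphi(z)=e^\lambda P_1^D\varphi(z)\le C\int p_H(1,z,z')\varphi(z')\,dz'\le C(1-|y|)^{\alpha/2}\,\tilde a(x). \tag{C.1}
$$

Now let $|x|\le L/2$ and $|y|\le\rho(x)-\eta$. Since $\rho(x)\ge\sqrt3/2$ and $\eta\le1/2$,
$$
x^2/L^2+|y|^2\le1-\eta\,(2\rho(x)-\eta)\le(1-\eta/2)^2 .
$$
The map $(x,y)\mapsto(x/L,y)$ is $1$-Lipschitz, so the ball $B(z,\eta/2)$ is contained in $D$.

From $\varphi=\lambda G_D\varphi$ and the strong Markov property, for every ball $U\subset D$ centred at $z$,
$$
\varphi(z)=\lambda G_U\varphi(z)+\mathbb E_z\varphi(X_{\tau_U}).
$$
We keep the first term with $U=B(z,\eta/2)$ and the second with $U=B(z,\eta/4)$. By (K2) and (2.3),
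$$
2\varphi(z)\ge c_\eta\int_{|z'-z|\le\eta/4}\varphi(z')\,dz'+c_\eta\int_{|z'-z|>\eta/4}|z-z'|^{-\beta}\varphi(z')\,dz' .
$$
Since $|z-z'|\le|x-x'|+2$ for $z'\in D$, it follows that
$$
\varphi(z)\ge c_\eta\,\tilde a(x). \tag{C.2}
$$

Integrate (C.1) over the cross-section, and integrate (C.2) with $\eta=1/4$ over $\{|y|\le1/4\}$. This gives $a(x)\asymp\tilde a(x)$ for $|x|\le L/2$. Statements (2) and (3) now follow from (C.1) and (C.2). $\square$

**Proof of Lemma 3.1.** The function $g_r$ is bounded and vanishes outside the unit ball. Also, $\int\nu(u,v)\,dv=C|u|^{-1-\alpha}$ and $\nu(u,v)\le C|u|^{-\beta}$. Hence
$$
\Gamma_r(y,u)\le C\min\{|u|^{-1-\alpha},|u|^{-\beta}\}\le Ck(u).
$$
If $|y|\le1/4$ and $|v|\le1/4$, then $g_r(y+v)\ge c$. Restricting the integral to $|v|\le\min\{|u|,1/4\}$ gives $\Gamma_r(y,u)\ge ck(u)$.

The inequality $|\xi|^\alpha\le|\xi_1|^\alpha+|\xi'|^\alpha$ shows that $\Psi:=F\otimes g_r$ belongs to $H^{\alpha/2}(\mathbb R^d)$. Apply (2.1) at $(\xi_1,\xi')$ and at $(0,\xi')$ and subtract. Since $\nu$ is even in $u$, we get
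$$
|\xi|^\alpha-|\xi'|^\alpha=\iint(1-\cos\xi_1u)\cos(\xi'\cdot v)\,\nu(u,v)\,du\,dv . \tag{C.3}
$$
On the other hand,
$$
N_rF(x,y)=\frac12\iint\big[\Psi(x+u,y+v)+\Psi(x-u,y+v)-2\Psi(x,y+v)\big]\,\nu(u,v)\,du\,dv .
$$
This integral converges absolutely in $L^2(\mathbb R^d)$, because the bracket has $L^2$ norm at most $C_F(1\wedge u^2)$. Since $\nu$ is even in $v$, (C.3) shows that the Fourier transform of $N_rF$ is $-(|\xi|^\alpha-|\xi'|^\alpha)\widehat\Psi$.

Finally, write $|\xi|^\alpha=|\xi'|^\alpha+(|\xi|^\alpha-|\xi'|^\alpha)$ in the Fourier expression of $\mathcal E(f,\Psi)$. By Plancherel's theorem, the two parts give the two terms of (3.1). $\square$

**Proof of Lemma 5.1.** Let $p\ge3$ be chosen below, depending only on $K$, $d$ and $\alpha$. Take $f\ge0$ in $C_c^2(\mathbb R)$, supported in $[-K-1,K+2]$, with
$$
f(s)=(s+K+1)_+^p\qquad\text{for }s\le K+1 .
$$
Put $F(x)=f(x/\ell)$, $b=(K+2)\ell$ and $r=\rho(b)$. For large $L$ we have $b\le L/2$. Proposition 3.1(1), Lemma 3.2, (3.2) and (2.5) give
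$$
\int J(x)\,dx\le0,\qquad\text{where } J(x):=Q_rF(x)-C(K+2)^2\sigma(\ell)\,a(x)F(x). \tag{C.4}
$$
We bound $J$ from below in three regions.

First let $s:=x/\ell\in[-K-1,K]$. On $(-\infty,K+1]$, the function $f''$ is non-negative and non-decreasing. Therefore $\Delta_uF(x)\ge u^2f''(s)/(2\ell^2)$ for $|u|\le\ell$. For $|u|>\ell$ we use $\Delta_uF(x)\ge-2f(s)$. By (3.2), (3.3) and (2.4),
$$
J(x)\ge\sigma(\ell)\,a(x)\,\big(c\,f''(s)-C(K+2)^2f(s)\big),
$$
with $c$ and $C$ independent of $K$ and $p$. In this region $f''(s)\ge p(p-1)(2K+1)^{-2}f(s)$. We can thus fix $p$ so large that $J(x)\ge(c/2)\sigma(\ell)a(x)f''(s)$ there. Since $f''\ge1$ on $[-K,K]$, (3.6) shows that the integral of $J$ over this region is at least $(c/4)\sigma(\ell)$.

Next, on $[K\ell,(K+2)\ell]$, (3.4) and the monotonicity of $a$ give $J\ge-C_K\,\sigma(\ell)\,a(K\ell)$.

Everywhere else $F=0$, so $J\ge0$ by (3.5).

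Inserting these bounds in (C.4), we obtain $(c/4)\sigma(\ell)\le2C_K\,\ell\,\sigma(\ell)\,a(K\ell)$, which proves the lemma. $\square$
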